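# On the centre of the enveloping algebra of a Witt–Jacobson algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g=W_n$ be the $n$-th Witt–Jacobson Lie algebra over an algebraically closed field of characteristic $p>3$. The centre $Z(\mathfrak g)$ of its enveloping algebra is known for $n\le 2$. In this paper we determine it for all $n\ge 3$. We construct $l$ symmetric invariants, where $l=p^m$ if $n=2m+1$ and $l=2p^{m-1}$ if $n=2m$, and prove that they generate $\mathcal S(\mathfrak g)^{\mathfrak g}$ over the $p$-th powers. We show that every symmetric invariant lifts to $Z(\mathfrak g)$. It follows that $Z(\mathfrak g)$ is a complete intersection, free of rank $p^l$ over the $p$-centre, and that its smooth locus is the Azumaya locus of $U(\mathfrak g)$.

## Introduction

**0.1.** Let $\mathbb K$ be an algebraically closed field of characteristic $p>3$, and let $\mathfrak q$ be a finite-dimensional restricted Lie algebra over $\mathbb K$. The centre $Z(\mathfrak q)$ of $U(\mathfrak q)$ is a finite module over the $p$-centre $Z_p(\mathfrak q)$, the polynomial algebra generated by all $x^p-x^{[p]}$ with $x\in\mathfrak q$; see [Za]. For the Lie algebras of simple algebraic groups, $Z(\mathfrak q)$ is described by Veldkamp's theorem [Ve], under restrictions on $p$.

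Much less is known for the simple Lie algebras of Cartan type. Their basic series consists of the Witt–Jacobson algebras
$$W_n=\operatorname{Der}\mathcal O_n,\qquad \mathcal O_n=\mathbb K[u_1,\dots,u_n]/(u_1^p,\dots,u_n^p).$$

**Problem.** *Determine the centre of $U(W_n)$.*

The case $n=1$ was settled in the 1970s; see [Ya]. Individual central elements for Lie algebras of Cartan type were constructed in [Dz]. The case $n=2$ was solved very recently by Ma and Premet [MP]; see also Bedratyuk [Be]. Ma and Premet produce basic invariants of degrees $p+1$ and $p^2-p$, and they also study the Azumaya locus. As far as we know, the problem has remained open for every $n\ge3$. We solve it for all such $n$.

**0.2.** Write $\mathfrak q^\gamma$ for the stabiliser of $\gamma\in\mathfrak q^*$. The least value of $\dim\mathfrak q^\gamma$ is the index $\operatorname{ind}\mathfrak q$. The linear functions attaining it are called *regular*, and the others form a closed set $\mathfrak q^*_{\rm sing}$.

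We follow the method by which Panyushev, Premet and Yakimova [PPY] found the symmetric invariants of centralisers in characteristic $0$. Building on [OR] and [Sk1], they compare the exterior product of the differentials of some invariants with the top nonzero power of the Poisson bivector. If $\mathfrak q^*_{\rm sing}$ has codimension $\ge2$ and the degrees add up to $(\dim\mathfrak q+\operatorname{ind}\mathfrak q)/2$, the two tensors agree and the invariants generate. The codimension $2$ property is also the starting point of [MP] and [Be].

For $W_n$ there are two obstacles. First, one needs many invariants, and there is no ambient reductive Lie algebra to supply them. Second, symmetrisation is not defined in degrees $\ge p$, so it is not clear that the invariants lift to the enveloping algebra.

**0.3.** From now on $\mathfrak g=W_n$ with $n\ge3$, and $m=\lfloor n/2\rfloor$. Put $l=p^m$ for $n$ odd and $l=2p^{m-1}$ for $n$ even.

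Let $\mathcal A=\mathcal O_n[t]/(t^p-1)$. The powers of $t$ grade $\mathcal A$, its vector fields and its differential forms by $\mathbb F_p$. We call this degree the *weight*. Set
$$\nu=t^{-2}\,dt\wedge du_1\wedge\dots\wedge du_n,$$
and let $\int f$ denote the coefficient of $t\,u_1^{p-1}\cdots u_n^{p-1}$ in $f\in\mathcal A$. As explained in (2.1), $\mathfrak g$ is the Lie algebra of vector fields of weight $0$ preserving $\nu$. Its dual $\mathfrak g^*$ is the space of $1$-forms $\lambda=t\beta$, where $\beta$ is a $1$-form over $\mathcal O_n$.

Given $\lambda\in\mathfrak g^*$, let $\Omega=d\lambda$, and let $\Omega^{(j)}$ be the $j$-th divided power of $\Omega$. Define a vector field $Y$, and for $n$ odd also a function $\varphi\in\mathcal A$, by
$$i_Y\nu=\Omega^{(m)}\quad(n=2m);\qquad\quad \varphi\,\nu=\Omega^{(m+1)},\quad i_Y\nu=-d\varphi\wedge\Omega^{(m)}\quad(n=2m+1).$$
For $1\le j\le m$ and $a\in\{0,\dots,p-1\}^m$ put $|a|=\sum a_j$ and
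$$Y_j=Y^{p^j},\qquad Q_j=\lambda(Y_j),\qquad Q^a=Q_1^{a_1}\cdots Q_m^{a_m},\qquad \eta_a=\sum_j\frac{\partial Q^a}{\partial Q_j}\,Y_j .$$
For $n$ even we consider the vector fields
$$\eta_a\quad(|a|\equiv1),\qquad\qquad Q^aY\quad(|a|\equiv-m-1).\tag{1}$$
For $n$ odd we consider
$$e\,\varphi^{e-2}Q^aY+\varphi^e\eta_a\qquad\big(e\in\{0,2,3,\dots,p-1,p+1\},\quad (m+2)e+|a|\equiv1\big).\tag{2}$$
The congruences are modulo $p$, and the first term of (2) is absent when $e=0$. Each list has $l$ members, which we denote by $\xi_1,\dots,\xi_l$. They turn out to be polynomial maps $\mathfrak g^*\to\mathfrak g$, that is, $1$-forms on $\mathfrak g^*$.

**Theorem 0.1.**

(i) *We have $\operatorname{ind}\mathfrak g=l$, and $\mathfrak g^*_{\rm sing}$ has codimension $\ge3$ in $\mathfrak g^*$.*

(ii) *There exist homogeneous $F_1,\dots,F_l\in\mathcal S(\mathfrak g)^{\mathfrak g}$ with $dF_i=\xi_i$. Their differentials are linearly independent exactly at the regular linear functions.*

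(iii) *The monomials $F_1^{k_1}\cdots F_l^{k_l}$ with $0\le k_i<p$ form a basis of $\mathcal S(\mathfrak g)^{\mathfrak g}$ over the subalgebra $\mathcal S(\mathfrak g)^p$ of $p$-th powers.*

The condition $dF_i=\xi_i$ determines $F_i$ up to adding a $p$-th power. For the first family in (1) one can take $\int Q^a$. For (2) with $e\ne p+1$ one can take $(1-e)^{-1}\int\varphi^eQ^a$.

**0.4.** Our main result is the following.

**Theorem 0.2.**

(i) *We have $\operatorname{gr}Z(\mathfrak g)=\mathcal S(\mathfrak g)^{\mathfrak g}$.*

(ii) *Choose $z_i\in Z(\mathfrak g)$ with $\operatorname{gr}z_i=F_i$. Then the monomials $z_1^{k_1}\cdots z_l^{k_l}$ with $0\le k_i<p$ form a basis of $Z(\mathfrak g)$ over $Z_p(\mathfrak g)$. The expansions of $z_1^p,\dots,z_l^p$ in this basis are defining relations, so $Z(\mathfrak g)$ is a complete intersection.*

(iii) *The Azumaya locus of $U(\mathfrak g)$ is the smooth locus of $\operatorname{Spec}Z(\mathfrak g)$, and its complement has codimension $\ge3$. The simple modules over this locus have dimension $p^{(np^n-l)/2}$.*

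The second obstacle in (0.2) is overcome by strengthening the hypothesis of [PPY] by one. Codimension $2$ determines the symmetric invariants, and codimension $3$ allows us to lift them; see Theorem 1.4.

**0.5.** The index and the maximal dimension of simple modules for Lie algebras of Cartan type were studied by Mil'ner [Mi] and Krylyuk [Kr]. We claim no novelty for the values of these two numbers, although we derive both. Iterated $p$-th powers were used by Skryabin [Sk2] to describe the invariants of the truncated Poisson algebra. Vector fields of the shape $\partial_w+w^{p-1}X$, which we use in Section 3, occur in [Pr], and the degenerate $1$-form in (3.4) is Martinet's [Ma].

## 1. Some general facts

**1.1.** In this section $\mathfrak q$ is a restricted Lie algebra of dimension $N$, $S=\mathcal S(\mathfrak q)=\mathbb K[\mathfrak q^*]$, and $l$ is an arbitrary integer. Call a polynomial map $\xi\colon\mathfrak q^*\to\mathfrak q$ *stabilising* if $\xi(\gamma)\in\mathfrak q^\gamma$ for all $\gamma$. Thus $F\in S$ is invariant if and only if $dF$ is stabilising. The next lemma is a version of [PPY, Theorem 1.2].

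**Lemma 1.1.** *Let $\xi_1,\dots,\xi_l$ be homogeneous stabilising maps which are linearly independent at some point. Suppose that $\sum\deg\xi_i=\delta:=(N-l)/2$ and that $\Sigma=\{\gamma\mid\dim\mathfrak q^\gamma>l\}$ has codimension $\ge2$. Then $\operatorname{ind}\mathfrak q=l$, and the $\xi_i(\gamma)$ are linearly independent if and only if $\gamma$ is regular.*

*Proof.* The first claim is clear. The $\delta$-th divided power of the form $\gamma([\,\cdot\,,\cdot\,])$ defines a polynomial map $\Pi\colon\mathfrak q^*\to\bigwedge^{2\delta}\mathfrak q^*\cong\bigwedge^l\mathfrak q$ of degree $\delta$. Its coordinates are the principal Pfaffians of size $2\delta$. It vanishes on $\Sigma$, and $\Pi(\gamma)$ spans $\bigwedge^l\mathfrak q^\gamma$ for $\gamma\notin\Sigma$.

Hence $\xi_1\wedge\dots\wedge\xi_l=c\,\Pi$ for a nonzero function $c$ regular outside $\Sigma$. Since $\operatorname{codim}\Sigma\ge2$, the function $c$ is a polynomial. It has degree $0$. $\square$

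**1.2.** The following is a special case of [Sk1, Theorem 5.4]. We include the short proof.

**Proposition 1.2.** *In the situation of Lemma 1.1, suppose that $\xi_i=dF_i$ with $F_i$ homogeneous. Then the $F_1^{k_1}\cdots F_l^{k_l}$ with $0\le k_i<p$ form a basis of $S^{\mathfrak q}$ over $S^p$.*

*Proof.* Rational functions are $p$-independent exactly when their differentials are linearly independent. The differentials of invariants are stabilising. Therefore the given monomials form a basis of $\operatorname{Frac}S^{\mathfrak q}$ over $\operatorname{Frac}S^p$.

In particular, $S^p[F_1,\dots,F_l]\cong S^p[T_1,\dots,T_l]/(T_i^p-F_i^p)$. By Lemma 1.1 and the Jacobian criterion, this complete intersection is smooth in codimension $1$, hence normal. The algebra $S^{\mathfrak q}$ is integral over it and has the same field of fractions, so the two coincide. $\square$

**1.3.** For $\gamma\in\mathfrak q^*$, let $S_\gamma$ be the quotient of $S$ by all $(x-\gamma(x))^p$ with $x\in\mathfrak q$. The next lemma, and the deformation used in (1.4), go back to Premet and Skryabin [PS].

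**Lemma 1.3.** *Let $c=N-\dim\mathfrak q^\gamma$. Then $\dim(S_\gamma)^{\mathfrak q}\le p^{N-c}$, and every proper $\mathfrak q$-stable ideal of $S_\gamma$ has codimension $\ge p^c$.*

*Proof.* Choose a basis $x_1,\dots,x_N$ of $\mathfrak q$ whose last $N-c$ members span $\mathfrak q^\gamma$. Grade $S_\gamma$ by degree in the $y_i=x_i-\gamma(x_i)$. Each element of $\mathfrak q$ acts as a sum of derivations of degrees $-1$ and $0$, and the parts of degree $-1$ span $\partial/\partial y_1,\dots,\partial/\partial y_c$.

The initial (lowest) term of an invariant is killed by these derivations. This proves the first claim. The initial terms of a proper stable ideal span a proper ideal stable under these derivations. Such an ideal meets the subalgebra generated by $y_1,\dots,y_c$ trivially, which proves the second claim. $\square$

**1.4.** Let $M(\mathfrak q)$ be the maximal dimension of a simple $\mathfrak q$-module. By [Za], $U(\mathfrak q)$ has rank $M(\mathfrak q)^2$ over $Z(\mathfrak q)$. Hence $Z(\mathfrak q)$ has rank $p^N/M(\mathfrak q)^2$ over $Z_p(\mathfrak q)$.

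The Azumaya locus consists of the maximal ideals of $Z(\mathfrak q)$ annihilating a simple module of dimension $M(\mathfrak q)$. By a theorem of Brown and Goodearl [BG, Theorem 3.8], it equals the smooth locus whenever its complement has codimension $\ge2$.

**Theorem 1.4.** *In the situation of Proposition 1.2, suppose that $\operatorname{codim}\mathfrak q^*_{\rm sing}\ge3$ and $M(\mathfrak q)\le p^\delta$. Then $M(\mathfrak q)=p^\delta$, and the assertions of Theorem 0.2 hold for $\mathfrak q$, with $N$ in place of $np^n$.*

*Proof.* (a) Let $U_\hbar$ be the Rees algebra of $U(\mathfrak q)$. It is generated over $\mathbb K[\hbar]$ by $\mathfrak q$, with relations $xy-yx=\hbar[x,y]$. It is free of rank $p^N$ over the central subalgebra $R$ generated by $\hbar$ and all $x^p-\hbar^{p-1}x^{[p]}$. Here $R$ is a polynomial algebra in $N+1$ variables, and $R/\hbar R=S^p$.

The adjoint action of $\mathfrak q$ gives a map of free $R$-modules
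$$\partial\colon U_\hbar\to\operatorname{Hom}(\mathfrak q,U_\hbar),\qquad(\partial v)(x)=\hbar^{-1}(xv-vx).$$
Its kernel $Z_\hbar$ is the Rees algebra of $Z(\mathfrak q)$. Thus $\bar Z:=Z_\hbar/\hbar Z_\hbar=\operatorname{gr}Z(\mathfrak q)\subseteq S^{\mathfrak q}$.

By assumption $Z_\hbar$ has rank $\ge p^l$, so the generic rank of $\partial$ is at most $p^N-p^l$. Let $\gamma$ be regular. The fibre of $U_\hbar$ at the corresponding point of $\operatorname{Spec}R/\hbar R$ is $S_\gamma$. By Lemma 1.3, $\partial$ has rank at least $p^N-p^l$ there. Hence $\operatorname{Coker}\partial$ is free near this point, and taking the kernel commutes there with reduction modulo $\hbar$. We conclude that $C=S^{\mathfrak q}/\bar Z$ is supported on $\mathfrak q^*_{\rm sing}$.

(b) Suppose $C\neq0$. We use a local Lefschetz argument in the style of [Gr]. Localise at a prime of $R$ minimal in the support of $C$. Then $R$ is regular local of dimension $h\ge4$, and $C$ has finite length. Write $H^i$ for local cohomology at the maximal ideal.

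By Proposition 1.2, $S^{\mathfrak q}$ has depth $h-1\ge3$. Hence $H^1(\bar Z)\cong C$ and $H^2(\bar Z)=0$. Since $Z_\hbar$ is the kernel of a map of free modules, $H^1(Z_\hbar)=0$. We obtain an exact sequence
$$0\to C\to H^2(Z_\hbar)\xrightarrow{\ \hbar\ }H^2(Z_\hbar)\to0 .$$
By local duality, $H^2(Z_\hbar)$ is dual to $\operatorname{Ext}_R^{h-2}(Z_\hbar,R)\cong\operatorname{Ext}_R^h(\operatorname{Coker}\partial,R)$. The latter vanishes at all primes of height $<h$, so it has finite length. Nakayama's lemma now gives $H^2(Z_\hbar)=0$. Thus $C=0$, which proves (i).

(c) Since $\operatorname{gr}Z_p(\mathfrak q)=S^p$, the claim about the basis in (ii) follows from (i) and Proposition 1.2. Since $\operatorname{gr}z_i^p\in S^p$, the expansion of $z_i^p$ involves only monomials in the $z_j$ of filtration degree $<p\deg F_i$. So these $l$ relations reduce every monomial to a combination of basis monomials. This proves (ii).

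(d) Let $B\subseteq\operatorname{Spec}R$ be the set of points at which the fibre of $U_\hbar$ has a proper $\mathfrak q$-stable ideal of codimension $<p^{2\delta}$. It is closed because Grassmannians are complete, and it is a cone for the grading of $R$. By Lemma 1.3, $B\cap\{\hbar=0\}$ lies in $\mathfrak q^*_{\rm sing}$. Hence $\dim B\le N-2$, and $B\cap\{\hbar=1\}$ has dimension $\le N-3$.

The latter set contains the $p$-character of every simple module of dimension $<p^\delta$. So $M(\mathfrak q)=p^\delta$, and the complement of the Azumaya locus has codimension $\ge3$. The theorem of Brown and Goodearl completes the proof. $\square$

**1.5.** The required bound on $M(\mathfrak q)$ will come from a variant of Gelfand's anti-involution trick. For an involution $\iota$ of a finite-dimensional vector space, let $\operatorname{sg}\iota\in\mathbb Z$ be the dimension of its $1$-eigenspace minus that of its $(-1)$-eigenspace.

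**Proposition 1.5.** *Let $\sigma$ be an involution of the restricted Lie algebra $\mathfrak q$. Suppose that the translates of $\{\gamma\mid\sigma\gamma=-\gamma\}$ under the restricted automorphisms of $\mathfrak q$ are dense in $\mathfrak q^*$. Then $M(\mathfrak q)\le p^{\dim\mathfrak q^\sigma}$, where $\mathfrak q^\sigma$ is the fixed subalgebra.*

*Proof.* Put $M=M(\mathfrak q)$. After inverting a nonzero element of $Z_p(\mathfrak q)$, the algebra $U(\mathfrak q)$ becomes Azumaya of degree $M$. So for general $\gamma$ the reduced enveloping algebra $U_\gamma(\mathfrak q)$ is isomorphic to $\operatorname{Mat}_M(C)$, with $C$ commutative of dimension $p^N/M^2$. By assumption we may choose such a $\gamma$ with $\sigma\gamma=-\gamma$.

Then $x\mapsto-\sigma(x)$ extends to an anti-involution $\iota$ of $U_\gamma(\mathfrak q)$. We compute $\operatorname{sg}\iota$ on the associated graded algebra, which is a truncated polynomial algebra in an eigenbasis of $\mathfrak q$. A variable with eigenvalue $1$ contributes a factor $p$, and one with eigenvalue $-1$ contributes a factor $1$. Hence $\operatorname{sg}\iota=p^{N-\dim\mathfrak q^\sigma}$.

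On the other hand, two blocks interchanged by $\iota$ contribute $0$ to $\operatorname{sg}\iota$. A block stable under $\iota$ has a filtration with quotients $\operatorname{Mat}_M(\mathbb K)\otimes\mathfrak m^i/\mathfrak m^{i+1}$, where $\mathfrak m$ is the maximal ideal of its centre. Every anti-involution of $\operatorname{Mat}_M(\mathbb K)$ has $\operatorname{sg}=\pm M$. Thus $\operatorname{sg}\iota\le M\dim C=p^N/M$, and the result follows. $\square$

## 2. Differential forms and stabilisers

**2.1.** A *truncated algebra* is an algebra isomorphic to some $\mathcal O_r$. We write $o$ for its unique point. Its differential forms make up the exterior algebra of a free module, and its top de Rham cohomology is one-dimensional. For a $2$-form $\Omega$ we have
$$D\,\Omega^{(j)}=D\Omega\wedge\Omega^{(j-1)}$$
whenever $D$ is $d$, a contraction $i_\xi$, or a Lie derivative $\mathcal L_\xi$. Indeed, these are polynomial identities over $\mathbb Z$. We also have $\mathcal L_{\xi^p}=\mathcal L_\xi^p$, since both sides are derivations which commute with $d$ and agree on functions.

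The algebra $\mathcal A$ is truncated, and the functional $f\nu\mapsto\int f$ vanishes on exact forms. Put $E=t\,\partial_t$. A vector field of weight $0$ has the form $D+gE$ with $D\in W_n$ and $g\in\mathcal O_n$. It preserves $\nu$ if and only if $g=\operatorname{div}D$. This identifies $\mathfrak g$ as in (0.3).

The pairing $\langle\lambda,\xi\rangle=\int\lambda(\xi)$ identifies $\mathfrak g^*$ with the space of forms $\lambda=t\beta$. The coadjoint action becomes the Lie derivative. Since $\Omega=d\lambda$ and $\lambda=i_E\Omega$, we have
$$\mathfrak g^\lambda=\{\xi\in\mathfrak g\mid\mathcal L_\xi\Omega=0\}=\{\xi\in\mathfrak g\mid i_\xi\Omega=-d(\lambda(\xi))\}.\tag{3}$$

Let $G$ be the group of automorphisms of $\mathcal O_n$ whose linear part has determinant $1$. An element $g\in G$ acts on $\mathcal A$ by $t\mapsto\operatorname{Jac}(g)\,t$, preserving $\nu$ and the weights. It also preserves $\int$, because $G$ has no nontrivial characters. So all constructions in (0.3) are $G$-equivariant.

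**2.2.** Statements about $\varphi$ below refer to odd $n$ only.

**Lemma 2.1.** *The maps $\xi_1,\dots,\xi_l$ are stabilising. Moreover, every $\xi\in\mathfrak g^\lambda$ satisfies*
$$\xi(\varphi)=0,\qquad[\xi,Y]=0,\qquad Y(\lambda(\xi))=0 .$$

*Proof.* For any vector field $\xi$ we have $\Omega(\xi,Y)\,\nu=i_\xi\Omega\wedge i_Y\nu$. For $n$ even the right-hand side is $i_\xi\Omega^{(m+1)}=0$. For $n$ odd it is $d\varphi\wedge i_\xi(\varphi\nu)=\varphi\,\xi(\varphi)\,\nu$. Thus
$$i_Y\Omega=0\quad(n\text{ even}),\qquad\quad i_Y\Omega=-\varphi\,d\varphi\quad(n\text{ odd}).\tag{4}$$
The forms $i_Y\Omega$ and $i_Y\nu$ are closed, so $Y$ preserves $\Omega$ and $\nu$. Also $Y(\varphi)=0$, because $d\varphi\wedge i_Y\nu=0$.

An element $\xi\in\mathfrak g^\lambda$ preserves $\Omega$ and $\nu$, hence also $\varphi$ and $Y$. By (3) and (4), $Y(\lambda(\xi))=-\Omega(\xi,Y)=0$.

The fields $Y_j$ have weight $0$ and preserve $\Omega$ and $\nu$. So $Y_j\in\mathfrak g^\lambda$ and $i_{Y_j}\Omega=-dQ_j$. It follows that $Y,Y_1,\dots,Y_m$ kill $\varphi,Q_1,\dots,Q_m$. Hence the fields (1) and (2) preserve $\nu$. Their contractions with $\Omega$ are
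$$-dQ^a,\qquad 0,\qquad -d(\varphi^eQ^a),\tag{5}$$
respectively, so they also preserve $\Omega$.

Finally, $Q_j$ has weight $1$ and $\varphi$ has weight $m+2$. The weight of $Y$ is $m+1$ for $n$ even and $2m+3$ for $n$ odd. So the congruences in (1) and (2) say exactly that these fields have weight $0$. $\square$

## 3. Regular linear functions on $W_n$

**3.1.** The aim of this section is to prove that $\{\lambda\mid\dim\mathfrak g^\lambda>l\}$ has codimension $\ge3$. As in [PPY, Section 3], we use contractions and test subspaces. Two standard facts will be applied repeatedly.

First, let $\Gamma$ be an irreducible component of a closed cone stable under a connected group. Then $\Gamma$ is stable too. If a one-parameter subgroup defines a grading, then $\Gamma$ contains the initial component of each of its elements.

Second, let $\Gamma$ be an irreducible closed subset of a variety $V$. If an irreducible subvariety $V'$ meets $\Gamma$ at a smooth point of $V$, then
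$$\operatorname{codim}_V\Gamma\ \ge\ \operatorname{codim}_{V'}(\Gamma\cap V').\tag{6}$$

Let $\omega$ be a nondegenerate closed $2$-form on a truncated algebra $A$. For $h\in A$ define the field $X_h$ by $i_{X_h}\omega=-dh$.

**Lemma 3.1.** *Let $\xi$ be a vector field on $A[w]/(w^p)$ with $\xi(o)\ne0$ which lies in the kernel of $\omega+w^{p-1}dh\wedge dw$. Then $\xi$ generates this kernel, and the functions killed by $\xi$ are exactly the elements of $\operatorname{Ker}X_h\subseteq A$.*

*Proof.* Direct contraction shows that the kernel is generated by $\partial_w-w^{p-1}X_h$. So $\xi$ is a unit multiple of this field, which sends $\sum g_iw^i$ to $\sum ig_iw^{i-1}-w^{p-1}X_h(g_0)$. $\square$

Suppose $H\in A$ and $dH(o)\ne0$, and let $I$ be the ideal generated by $H-H(o)$. Then $X_H$ induces a field on the truncated algebra $A/I$. This field is nonzero at $o$ and lies in the kernel of the restriction of $\omega$. It also gives the action of $X_H$ on each of the $p$ layers $I^i/I^{i+1}\cong A/I$.

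**3.2.** Let $\mathcal P_r$ be the truncated algebra in $x_1,y_1,\dots,x_r,y_r$, with the form $\sum dy_i\wedge dx_i$.

**Lemma 3.2.** *The set $B_r=\{h\in\mathcal P_r\mid\dim\operatorname{Ker}X_h>p^r\}$ has codimension $\ge3$ in $\mathcal P_r$.*

*Proof.* The set $B_0$ is empty, and we use induction on $r$. A component $\Gamma$ of $B_r$ is stable under $\mathrm{Sp}_{2r}$, under dilations of the variables, and under adding constants.

Suppose some element of $\Gamma$ has a nonzero linear term. Then $y_r\in\Gamma$. Consider $H=y_r-x_r^{p-1}h$ with $h\in\mathcal P_{r-1}$. Lemma 3.1 applies to $\mathcal P_r/(H)$ with $w=x_r$, and gives $\dim\operatorname{Ker}X_H\le p\dim\operatorname{Ker}X_h$. By (6), $\operatorname{codim}\Gamma\ge\operatorname{codim}B_{r-1}$.

Otherwise $\Gamma$ lies in a subspace of codimension $2r$. For $r=1$ the inclusion is strict, because $\operatorname{Ker}X_{x_1y_1}=\mathbb K[x_1y_1]$ has dimension $p$. $\square$

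**3.3.** Let $\mathcal C_r=\mathcal P_r[z,t]/(z^p,t^p-1)$, with the form $\omega_r=d(t\alpha_r)$, where
$$\alpha_r=dz+\sum_{i=1}^r y_i\,dx_i .$$
Write $\mathcal C_r(k)$ for the component of weight $k\in\mathbb F_p$ with respect to $t$. Let $B_{r,k}$ be the set of those $H\in\mathcal C_r(k)$ for which some weight component of $\operatorname{Ker}X_H$ has dimension $>p^r$.

**Lemma 3.3.** *If $k\ne0$, then $\operatorname{codim}B_{0,k}\ge2$, and $\operatorname{codim}B_{r,k}\ge3$ for $r\ge1$. If $r\ge2$, then $\operatorname{codim}B_{r,0}\ge3$.*

*Proof.* We use induction on $r$. Let $\Gamma$ be a component of $B_{r,k}$. It is stable under $\mathrm{Sp}_{2r}$, acting linearly on the $x_i,y_i$ and fixing $z+\frac12\sum x_iy_i$. It is stable under the torus defining the grading with $\deg x_i=\deg y_i=1$ and $\deg z=2$. For $k=0$ it is also stable under adding constants.

(a) Suppose $k\ne0$ and some element of $\Gamma$ is nonzero at $o$. Then $t^k\in\Gamma$. Consider $H=t^k(1-kz^{p-1}h)$ with $h\in\mathcal P_r$. Modulo $H-1$ we have $t=1+z^{p-1}h$. So each $\mathcal C_r(i)$ maps isomorphically onto $\mathcal C_r/(H-1)$.

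In the coordinates $x_i$, $y_i'=ty_i$, $z$, the restriction of $\omega_r$ to this quotient is
$$\sum dy_i'\wedge dx_i+z^{p-1}dh(x,y')\wedge dz .$$
By Lemma 3.1, each weight component of $\operatorname{Ker}X_H$ has dimension at most $\dim\operatorname{Ker}X_h$. Now (6) and Lemma 3.2 give $\operatorname{codim}\Gamma\ge3$.

In the remaining cases either $k=0$, or $\Gamma$ lies in the hyperplane $H(o)=0$.

(b) Suppose some element of $\Gamma$ has a nonzero component of degree $1$. Then $t^ky_r\in\Gamma$. Consider $H=t^k(y_r-x_r^{p-1}h)$ with $h\in\mathcal C_{r-1}(0)$. The restriction of $\omega_r$ to $\mathcal C_r/(H)$ is
$$\omega_{r-1}+x_r^{p-1}d(th)\wedge dx_r .$$
Applying Lemma 3.1 to the $p$ layers, we see that $H\in B_{r,k}$ implies $th\in B_{r-1,1}$. So $\operatorname{codim}\Gamma\ge\operatorname{codim}B_{r-1,1}$. For $k\ne0$ we gain $1$ by applying (6) inside the hyperplane. In both cases this gives the required bound.

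(c) Otherwise $\Gamma$ lies in a subspace of codimension $2r+1$ if $k\ne0$, and $2r$ if $k=0$. Only $r=0$ needs attention. For $H=t^kz$, the field $X_H$ sends $t^iz^j$ to $\pm(kj-i)\,t^{i+k-1}z^j$. Hence $t^kz\notin B_{0,k}$, and the inclusion is strict. $\square$

**3.4.** We now return to $\mathfrak g$.

**Proposition 3.4.** *The set $\{\lambda\in\mathfrak g^*\mid\dim\mathfrak g^\lambda>l\}$ has codimension $\ge3$.*

*Proof.* Suppose it has a component $\Gamma$ of codimension $\le2$. We identify $\lambda=t\beta$ with $\beta$. The group $\operatorname{Aut}\mathcal O_n$ is connected. A substitution with constant Jacobian acts on $\mathfrak g^*$ as it acts on the forms $\beta$, up to a scalar. So $\Gamma$ is stable under such substitutions.

The condition $\beta(o)=0$ has codimension $n\ge3$. For $\beta(o)\ne0$, let $2\rho$ be the rank of $d\beta(o)$ on the hyperplane $\operatorname{Ker}\beta(o)$. Skew forms of corank $c$ have codimension $\binom c2$. Hence a general $\beta\in\Gamma$ has $\rho=m-1$ if $n$ is even, and $\rho\in\{m-1,m\}$ if $n$ is odd.

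After a linear substitution and a quadratic shift of one variable $z$, we have
$$\beta=\alpha_\rho+(\text{terms with linear coefficients involving }z\text{ or }dz)+(\text{terms with coefficients of degree}\ge2).\tag{7}$$
Giving $z$ degree $2$ and the other variables degree $1$, we find that $\alpha_\rho\in\Gamma$.

(a) *Let $n=2m$.* Then $\mathcal A=\mathcal C_{m-1}[w]/(w^p)$. Consider
$$\beta=\alpha_{m-1}+hw^{p-1}dw,\qquad h\in\mathcal C_{m-1}(0).$$
Here $\Omega=\omega_{m-1}+w^{p-1}d(th)\wedge dw$ and $Y(o)\ne0$. By (4) and Lemma 3.1, $\operatorname{Ker}Y=\operatorname{Ker}X_{th}$.

By Lemma 2.1, the map $\xi\mapsto\lambda(\xi)$ sends $\mathfrak g^\lambda$ to the weight $1$ component of $\operatorname{Ker}Y$. If $\lambda(\xi)=0$, then $i_\xi\Omega=0$, so $\xi=gY$ with $g$ of weight $-m-1$. Since $[\xi,Y]=0$, we have $Y(g)=0$. Thus $\dim\mathfrak g^\lambda\le2p^{m-1}$ unless $th\in B_{m-1,1}$. As $m\ge2$, this contradicts (6) and Lemma 3.3.

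(b) *Let $n=2m+1$ and $\rho=m$.* Consider $\beta=g\alpha_m$, where $g$ runs over the units of $\mathcal O_n$. Put $t'=tg/g(o)$. Then $\Omega=g(o)\,d(t'\alpha_m)$ is nondegenerate, and $\varphi=\pm t^{m+2}g^{m+1}$ is a scalar multiple of $(t')^{m+2}g^{-1}$.

By (3), (4) and Lemma 2.1, the map $\xi\mapsto\lambda(\xi)$ embeds $\mathfrak g^\lambda$ into the weight $1$ component of $\operatorname{Ker}X_\varphi$. So $\dim\mathfrak g^\lambda\le p^m$ unless $t^{m+2}g^{-1}\in B_{m,m+2}$. For $m=1$ the weight $m+2$ is nonzero, as $p>3$. We again contradict (6) and Lemma 3.3.

(c) *Let $n=2m+1$ and $\rho=m-1$.* Then $\Gamma$ lies in the hypersurface $\mathcal H=\{\varphi(o)=0\}$. Let $y,w$ be the two variables in (7) not occurring in $\alpha_{m-1}$. Give them degree $2$, give the $x_i,y_i$ degree $3$, and give $z$ degree $6$. The initial component of (7) is then $\alpha_{m-1}+\beta'$, where $\beta'$ is a $1$-form in $y,w$ with quadratic coefficients.

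Write $d\beta'=\ell\,dy\wedge dw$ with $\ell$ linear. When the $1$-jet of $\beta$ is fixed, the equation $\ell=0$ imposes two independent conditions on $\beta$. The $1$-jets of elements of $\Gamma$ already lie on a hypersurface. So $\ell\ne0$ for some $\beta\in\Gamma$, and after a linear substitution $\ell=y$. Then $\beta'-\frac12y^2dw$ is closed, hence exact as $p>3$, and it can be absorbed into $dz$. Therefore
$$\beta_0=\alpha_{m-1}+\tfrac12y^2dw\in\Gamma .$$
Adding $\varepsilon y\,dw$ to $\beta_0$ changes $\varphi(o)$ by $\pm\varepsilon$, so $\mathcal H$ is smooth at $\beta_0$.

Consider $\beta=\beta_0+hw^{p-1}dw$ with $h\in\mathcal C_{m-1}(0)$. For these forms $\varphi=\pm t^{m+2}y$, so they lie in $\mathcal H$. The field $Y$ kills $\varphi$ and induces a field $\bar Y$ on $\mathcal A/(\varphi)=\mathcal C_{m-1}[w]/(w^p)$, with $\bar Y(o)\ne0$. By (4) and Lemma 3.1, $\operatorname{Ker}\bar Y=\operatorname{Ker}X_{th}$.

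Filter $\mathfrak g^\lambda$ by the $\varphi$-adic order of $f=\lambda(\xi)$. Since $Y(f)=0$, each layer of order $0,1,\dots,p-1$ embeds into a weight component of $\operatorname{Ker}\bar Y$. By (3),
$$df\wedge\Omega^{(m)}=-i_\xi\Omega^{(m+1)}=-\varphi\,i_\xi\nu .\tag{8}$$
If $f=\varphi g$, then (8) gives $gY\equiv0\pmod\varphi$, so $g\in(\varphi)$. Hence the layer of order $1$ is zero.

It remains to bound the subspace where $f=0$. There (8) gives $\xi=\varphi^{p-1}\xi'$. Since $\xi(\varphi)=0$ and $i_\xi\Omega=0$, Lemma 3.1 shows that $\xi'\equiv gY\pmod\varphi$ for some $g$. The relation $[\xi,Y]=0$ gives $\bar Y(g)=0$. So this subspace also embeds into a weight component of $\operatorname{Ker}\bar Y$.

Altogether $\dim\mathfrak g^\lambda\le p\cdot p^{m-1}$ unless $th\in B_{m-1,1}$. Applying (6) inside $\mathcal H$, we get $\operatorname{codim}\Gamma\ge1+2$. This contradiction completes the proof. $\square$

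## 4. Basic invariants and their degrees

**4.1.** We first check the degree condition of Lemma 1.1.

**Lemma 4.1.** *We have $\sum_{i=1}^l\deg\xi_i=(np^n-l)/2$.*

*Proof.* Let $n=2m$. As functions of $\lambda$, the field $Y$ has degree $m$ and $Q_j$ has degree $mp^j+1$. Since $m\ge2$, each $a_j$ is equidistributed in both families of (1). So in each family the average degree of $Q^a$ is
$$\frac{p-1}{2}\sum_{j=1}^m(mp^j+1)=\frac{m(p^{m+1}-1)}2 .$$
The fields $\eta_a$ and $Q^aY$ have degrees $\deg Q^a-1$ and $\deg Q^a+m$. The total is
$$p^{m-1}\big(m(p^{m+1}-1)+m-1\big)=mp^{2m}-p^{m-1}.$$

Let $n=2m+1$. Then $\varphi$, $Y$ and $Q_j$ have degrees $m+1$, $n$ and $np^j+1$. The field (2) has degree $\deg(\varphi^eQ^a)-1$. The exponents $e$ and $a_j$ are equidistributed; for $m=1$ this uses $p>3$. The average degree is therefore
$$(m+1)\frac{p+1}2+\frac{p-1}2\sum_{j=1}^m(np^j+1)-1=\frac{np^{m+1}-1}2 .$$
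Multiplying by $p^m$ gives the result. $\square$

**4.2.** We now introduce a subspace of $\mathfrak g^*$ on which the $\xi_i$ can be computed. Put $s=n-m-1\ge1$. Set $x_i=1+u_{i+1}$ for $0\le i\le m$, and let $\theta_1,\dots,\theta_s$ be the remaining variables. With $\tau=t/(x_0\cdots x_m)$ we have
$$\nu=\tau^{-2}d\tau\wedge\frac{dx_0}{x_0}\wedge\dots\wedge\frac{dx_m}{x_m}\wedge d\theta_1\wedge\dots\wedge d\theta_s .$$
In the coordinates $\tau,x,\theta$, the functional $\int$ is a nonzero multiple of the coefficient of $\tau\,\theta_1^{p-1}\cdots\theta_s^{p-1}$, since both vanish on exact forms. The fields $D_i=x_i\,\partial/\partial x_i$ lie in $\mathfrak g$, and $D_i^p=D_i$.

Let $\mathcal B=\mathbb K[\tau,\theta_1,\dots,\theta_s]\subset\mathcal A$, with weight components $\mathcal B(k)$. Put
$$\mathfrak s=\Big\{\sum_{i=0}^m b_i\,\frac{dx_i}{x_i}\ \Big|\ b_i\in\mathcal B(1)\Big\}\subset\mathfrak g^*,\qquad\mathfrak a=\bigoplus_{i=0}^m\mathcal B(0)D_i\subset\mathfrak g .$$
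The pairing between $\mathfrak s$ and $\mathfrak a$ is nondegenerate.

Let $\lambda\in\mathfrak s$. Then $\varphi\in\mathcal B$, and every term of $i_Y\nu$ contains the differentials of all $s+1$ variables of $\mathcal B$. Hence $Y=\sum y_iD_i$ with $y_i\in\mathcal B$. Writing $c_i=y_i(o)$, we obtain
$$Y_j=\sum_ic_i^{p^j}D_i,\qquad Q_j=\sum_ic_i^{p^j}b_i .\tag{9}$$
In particular, $\xi_1(\lambda),\dots,\xi_l(\lambda)\in\mathfrak a$.

**Lemma 4.2.** *There is $\lambda\in\mathfrak s$ at which $\xi_1,\dots,\xi_l$ are linearly independent.*

*Proof.* For $n$ even, take $b=\tau(1,\theta_1,\dots,\theta_s,0)$. Then $\Omega(o)$ has rank $2m$, and $Y(o)$ spans its kernel.

For $n$ odd, take $b=\tau(1+\theta_1)(1,\theta_1,\dots,\theta_s)$. Then $\varphi=\pm\tau^{m+2}(1+\theta_1)^{m+1}$. So $\Omega$ is nondegenerate and $d\varphi(o)\ne0$, whence $Y(o)\ne0$.

When $\mathrm{SL}_{m+1}(\mathbb K)$ acts on $(b_i)$, the vector of cofactors $(y_i)$ transforms contragrediently. So we can arrange that $c_0,\dots,c_m$ are linearly independent over $\mathbb F_p$. Then the Moore determinant $\det(c_i^{p^j})_{0\le i,j\le m}$ is nonzero, and $Y,Y_1,\dots,Y_m$ are independent at $o$.

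Contracting with $\Omega$, we see that $dQ_1,\dots,dQ_m$, together with $d\varphi$ for $n$ odd, are independent at $o$. Hence the monomials in these functions with exponents $<p$ are linearly independent in $\mathcal A$. For $n$ odd, note also that $\varphi^{p+1}=\varphi(o)^p\varphi$ with $\varphi(o)\ne0$.

By (5) and the identity $\lambda=i_E\Omega$, the values of $\lambda$ on the three kinds of fields in (1) and (2) are $Q^a$, $0$ and $\varphi^eQ^a$. The fields $Q^aY$ are independent among themselves because $Y(o)\ne0$. The lemma follows. $\square$

By Lemmas 2.1, 4.1, 4.2 and Proposition 3.4, we may apply Lemma 1.1 to $\mathfrak g$. This proves Theorem 0.1(i), and shows that $\xi_1(\lambda),\dots,\xi_l(\lambda)$ form a basis of $\mathfrak g^\lambda$ whenever they are independent.

**Corollary 4.3.** *The action map $\mu\colon G\times\mathfrak s\to\mathfrak g^*$ is dominant and separable.*

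*Proof.* Take $\lambda$ as in Lemma 4.2. Then $\mathfrak g^\lambda\subseteq\mathfrak a$. Since $\mathfrak g\cdot\lambda$ is the annihilator of $\mathfrak g^\lambda$, we get $\mathfrak g\cdot\lambda+\mathfrak s=\mathfrak g^*$.

The Lie algebra of $G$ consists of the derivations which vanish at $o$ together with their divergence. As $s\ge1$, we have
$$\mathfrak g=\operatorname{Lie}G+\sum\mathbb KD_i+\operatorname{Der}\mathbb K[\theta_1,\dots,\theta_s].$$
The last two summands preserve $\mathfrak s$. So the differential of $\mu$ at $(1,\lambda)$ is surjective. $\square$

**4.3.** It remains to integrate the forms $\xi_i$.

**Proposition 4.4.** *Each $\xi_i$ is the differential of a homogeneous polynomial.*

*Proof.* (a) We first show that the restriction of $\xi_i$ to $\mathfrak s$ is exact. We work in the de Rham complex of $\mathbb K[\mathfrak s]\otimes\mathcal A$, with total differential $\mathbf d$. Regard $\lambda=\sum b_i\,dx_i/x_i$ as the tautological form, and put
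$$\Theta=Q^a(\mathbf d\lambda)^{(m+1)}=Q^a\prod_{i=0}^m\Big(\mathbf db_i\wedge\frac{dx_i}{x_i}\Big).$$
By (9), $Q^a$ is a polynomial of degree $\le m(p-1)$ in $b_0,\dots,b_m$, and its coefficients are $p$-th powers in $\mathbb K[\mathfrak s]$. Each of its monomials therefore has some exponent not congruent to $-1$ modulo $p$. Hence $\Theta$ is $\mathbf d$-exact.

Applying $\int$ to the component of top degree along $\mathcal A$ gives a map to the de Rham complex of $\mathfrak s$. This map commutes with the differentials, because $\int$ kills exact forms. Below, a dot denotes the derivative along a tangent vector $\dot\lambda\in\mathfrak s$. By (9) we have $\dot Q_j=\dot\lambda(Y_j)$, so the derivative of $Q^a$ is $\dot\lambda(\eta_a)$.

Let $n$ be even. Then $\eta_a$ restricts to $d\int Q^a$. Since $\dot\lambda\wedge\Omega^{(m)}=\dot\lambda(Y)\,\nu$, the form $Q^aY$ restricts to the integral of $\Theta$, which is exact.

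Let $n$ be odd, and put $I=\int\varphi^eQ^a$. For $e=0$, the form (2) restricts to $dI$. For $e\ge2$, let $\psi$ be the integral of the exact form $\varphi^{e-2}\mathbf d\varphi\wedge\Theta$. We have
$$\dot\varphi\,\Omega^{(m+1)}-d\varphi\wedge\dot\lambda\wedge\Omega^{(m)}=\big(\varphi\dot\varphi-\dot\lambda(Y)\big)\nu,$$
and hence
$$\psi(\dot\lambda)=\int\varphi^{e-2}Q^a\big(\varphi\dot\varphi-\dot\lambda(Y)\big).$$
So (2) restricts to $dI-e\psi$, which is exact. If $e\ne p+1$, then $\psi=dI/(e-1)$, and the restriction equals $dI/(1-e)$.

(b) The form $\xi_i$ is $G$-invariant, and it vanishes on $\mathfrak g\cdot\lambda$ at each point $\lambda$. So $\mu^*\xi_i$ is the pull-back of $\xi_i|_{\mathfrak s}$ under the projection $G\times\mathfrak s\to\mathfrak s$. By (a), it is exact.

By Corollary 4.3, $\mu^*$ is injective on differential forms. It commutes with $d$ and with the Cartier operator. Hence $\xi_i$ is closed and is killed by the Cartier operator. On an affine space such a form is exact [Ka, Theorem 7.2]. Since $\xi_i$ is homogeneous, it has a homogeneous primitive. $\square$

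Parts (ii) and (iii) of Theorem 0.1 now follow from Lemma 1.1 and Proposition 1.2. The functions $\int Q^a$ and $\int\varphi^eQ^a$ are $G$-invariant, so the proof also gives the explicit formulae stated after Theorem 0.1.

**4.4.** *Proof of Theorem 0.2.* By Theorems 0.1 and 1.4, it suffices to show that $M(\mathfrak g)\le p^{(np^n-l)/2}$.

Let $\sigma$ be the automorphism of $\mathcal A$ which inverts each $x_i$ and fixes $\tau$ and the $\theta_j$. It preserves the weights and the functional $\int$, and it sends $\nu$ to $\pm\nu$. So it induces an involution of the restricted Lie algebra $\mathfrak g$, which acts on $\mathfrak s$ as $-1$. By Corollary 4.3, Proposition 1.5 applies.

As a $\sigma$-module, $\mathfrak g$ is the tensor product of $\mathcal O_n$ with the span of $D_0,\dots,D_m$ and $\partial/\partial\theta_1,\dots,\partial/\partial\theta_s$. On these two factors $\operatorname{sg}\sigma$ equals $p^s$ and $s-m-1$, respectively. The product is $-l$ for both parities of $n$. Hence $\dim\mathfrak g^\sigma=(np^n-l)/2$, as required. $\square$

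**Example 4.1.** For $n=3$ the centre has $p$ generators over the $p$-centre. Their degrees are $2e+(3p+1)a$, where $e\in\{0,2,\dots,p-1,p+1\}$ and $a$ is the least nonnegative residue of $1-3e$. For $p=5$ the degrees are $4,16,38,60,72$. Their sum is $190=(375+5)/2$.

**Remark 4.1.** For $n=2$ the list (1) reduces to $Y^p$ and $Q_1^{p-2}Y$. These have degrees $p$ and $p^2-p-1$, in agreement with the invariants of [MP]. In that case the argument of Section 3 gives only codimension $2$, so Theorem 1.4 does not apply.

## References

[Be] L. Bedratyuk, *Symmetric invariants and the center of the universal enveloping algebra of the modular Witt–Jacobson algebra $W_2$*, arXiv:2612.02293.

[BG] K. A. Brown and K. R. Goodearl, *Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension*, J. Algebra **198** (1997).

[Dz] A. S. Dzhumadil'daev, *Generalized Casimir elements*, Izv. Akad. Nauk SSSR Ser. Mat. **49** (1985).

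[Gr] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux* (SGA 2), North-Holland, 1968.

[Ka] N. Katz, *Nilpotent connections and the monodromy theorem*, Publ. Math. IHÉS **39** (1970).

[Kr] Ya. S. Krylyuk, *On the index of algebras of Cartan type in finite characteristic*, Izv. Akad. Nauk SSSR Ser. Mat. **50** (1986).

[MP] C. Ma and A. Premet, *The Harish-Chandra centre and the Azumaya locus of the second Witt–Jacobson Lie algebra*, arXiv:2611.41193.

[Ma] J. Martinet, *Sur les singularités des formes différentielles*, Ann. Inst. Fourier **20** (1970).

[Mi] A. A. Mil'ner, *Irreducible representations of modular Lie algebras*, Izv. Akad. Nauk SSSR Ser. Mat. **39** (1975).

[OR] A. Odesskii and V. Rubtsov, *Polynomial Poisson algebras with a regular structure of symplectic leaves*, Theoret. and Math. Phys. **133** (2002).

[PPY] D. Panyushev, A. Premet and O. Yakimova, *On symmetric invariants of centralisers in reductive Lie algebras*, J. Algebra **313** (2007).

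[Pr] A. Premet, *The theorem on restriction of invariants, and nilpotent elements in $W_n$*, Mat. Sb. **182** (1991).

[PS] A. Premet and S. Skryabin, *Representations of restricted Lie algebras and families of associative $\mathcal L$-algebras*, J. Reine Angew. Math. **507** (1999).

[Sk1] S. Skryabin, *Invariants of finite group schemes*, J. London Math. Soc. **65** (2002).

[Sk2] S. Skryabin, *Invariant polynomial functions on the Poisson algebra in characteristic $p$*, J. Algebra **256** (2002).

[Ve] F. D. Veldkamp, *The center of the universal enveloping algebra of a Lie algebra in characteristic $p$*, Ann. Sci. École Norm. Sup. **5** (1972).

[Ya] N. N. Yakovlev, *The center of the enveloping algebra of a Witt algebra*, Funct. Anal. Appl. **6** (1972).

[Za] H. Zassenhaus, *The representations of Lie algebras of prime characteristic*, Proc. Glasgow Math. Assoc. **2** (1954).
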